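# The Bethe Approximation Computes Gaussian Permanents down to Mean $\sqrt{\ln n/(2n)}$. A Proof from the Loop Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the permanent of an $n\times n$ matrix of independent complex Gaussians with variance one and small mean $\mu$. Approximating it is conjectured to be hard at $\mu=0$, and efficient algorithms were known for $|\mu|\ge n^{-1/3}\,\mathrm{polylog}(n)$. Our main result is a deterministic polynomial-time approximation scheme for $|\mu|\ge(2^{-1/2}+\epsilon)\sqrt{\ln n/n}$. We also show that the largest zero of the permanent, as a polynomial in $\mu$, has modulus $(1+o(1))\sqrt{\ln n/n}$. This closes the gap between the known bounds of order $n^{-1/2}$ and $n^{-1/3}$, and shows that the algorithm works beyond the zero-free region. The proof writes the permanent as a Bethe term, evaluated at a complex fixed point, times a loop sum. Small loops are computed by a polymer expansion. Large loops are bounded by counting multigraphs with prescribed degrees, after conditioning on the fixed point.

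## I. Introduction

The permanent is the partition function of perfect matchings on a weighted bipartite graph. For nonnegative weights it can be approximated in polynomial time, by the work of Jerrum, Sinclair and Vigoda [2]. For complex weights cancellations make the problem much harder. Aaronson and Arkhipov [3] conjecture that approximation is hard even for a typical matrix $W$ of independent standard complex Gaussians, and this conjecture underlies boson sampling.

Eldar and Mehraban [4] raised the question of how large a mean $\mu$ must be added to the entries to make the problem easy. They gave a quasi-polynomial algorithm for $|\mu|\ge1/\mathrm{polyloglog}(n)$, and Ji, Jin and Lu [5] reached $1/\mathrm{polylog}(n)$. The best result we know of is due to Koehler and Leung [6]. Let $J$ be the all-one matrix. They show that the zeros of $\mu\mapsto\operatorname{per}(\mu J+W)$ lie in a disk of radius $\widetilde O(n^{-1/3})$, outside of which Barvinok's interpolation method [7] gives an algorithm. They also show that the bulk of the zeros has modulus $\Theta(n^{-1/2})$. This leaves open both the position of the largest zero and the complexity of the problem between the two scales.

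Our objective is to settle these questions. The largest zero turns out to be at the scale
$$\mu_n=\sqrt{\ln n/n},$$
with constant exactly one. We give a polynomial-time algorithm for all $|\mu|\ge(2^{-1/2}+\epsilon)\mu_n$.

The strategy comes from the work of Macris and Vuffray [1] on the conditional entropy of graphical codes. They start from the loop sum of Chertkov and Chernyak [8], in which a belief propagation fixed point cancels all subgraphs with a dangling edge. They treat small loops by a polymer expansion. They bound large loops by counting subgraphs with given degrees and averaging over the ensemble.

We make the same division, with three changes.

- Our loop sum is far too large in absolute value, so the counting is done in $L^2$, where distinct loops are orthogonal.
- The fixed point depends on the whole matrix. We show that conditioning on it leaves a Gaussian matrix, up to a density that is bounded in $L^2$.
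- Near a zero of the permanent the fixed point equations are singular. We cut off the singularity and allow dangling edges at the few vertices concerned.

Several other works are related to this approach. The Bethe approximation and the loop sum for nonnegative permanents were studied by Watanabe and Chertkov [9] and by Vontobel [10]. Matrix scaling was applied to permanents by Linial, Samorodnitsky and Wigderson [11], and McCullagh [12] expanded the permanent of a scaled matrix around $J/n$. Conditioning on a mean-field fixed point before taking a second moment is an idea of Bolthausen [13], and our change of variables is in the spirit of the Kac-Rice computation of [14]. Jensen's formula and reweighted second moments are used to study zeros in [4], [6], [15]. A high-temperature expansion is turned into a polynomial-time algorithm for spin glasses in [16].

Section II defines the fixed point and Section III states the results. Section IV develops the loop sum and the polymer expansion. Section V describes the law of the matrix given the fixed point. The loop sum is analyzed in Section VI and the zeros in Section VII. Section VIII discusses the limits of the method. Two technical lemmas are proved in the appendices.

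## II. Preliminaries

### A. The Ensemble

A standard complex Gaussian has density $\pi^{-1}e^{-|z|^2}$, and $\gamma$ always denotes such a variable. For $\mu\ne0$ we set
$$G=\frac W{\sqrt n},\qquad t=\frac1{\mu\sqrt n},\qquad X=tG,\qquad A=\frac Jn+X,$$
so that $\operatorname{per}(\mu J+W)=(n\mu)^n\operatorname{per}A$. The row sums $g_i$ and the column sums $g'_j$ of $G$ are standard complex Gaussians.

We fix $0<\epsilon<1/4$ and put
$$\delta=\frac\epsilon{10},\qquad t_0=\frac1{(2^{-1/2}+\epsilon)\sqrt{\ln n}}.$$
The range $|\mu|\ge(2^{-1/2}+\epsilon)\mu_n$ corresponds to $0<|t|\le t_0$. The choice of $\delta$ ensures
$$(1-2\delta)^2(2^{-1/2}+\epsilon)^2\ge\tfrac12+\epsilon,\qquad(1-2\delta)^2(1+\epsilon)^2\ge1+\epsilon.\tag{1}$$
Constants $C$ and $O(\cdot)$ depend only on $\epsilon$, and $n$ is large. Note that $t_0\to0$.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf 1$ for the all-one vector, and $\langle x\rangle=n^{-1}\sum_ix_i$. Transposition $^T$ does not conjugate, whereas $^*$ does. We put $(n)_k=n!/(n-k)!$.

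We use three standard facts [17], [18].

- $\mathbb P[\|G\|>3]$ is exponentially small in $n$.
- An $L$-Lipschitz real function $F$ of independent standard complex Gaussians satisfies $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2L^2/4}$ for real $\lambda$.
- The variance of a function of independent variables is at most the sum of its expected conditional variances in each variable (Efron-Stein).

### B. The Bethe Approximation

We regularize the function $1/r$ on $\mathbb C$ by
$$\chi(r)=\begin{cases}1/r,&|r|\ge\delta,\\ \bar r\,(2\delta^2-|r|^2)/\delta^4,&|r|<\delta.\end{cases}$$
This function is bounded, Lipschitz, and $C^1$ in the real sense. The difference $\zeta(r)=1/r-\chi(r)$ vanishes for $|r|\ge\delta$, and $|\zeta(r)|\le1/|r|$ for all $r\neq0$.

On the ball $\mathcal D=\{x\in\mathbb C^n:\|x\|<4t_0\sqrt n\}$ define
$$N(x)=\frac{\chi(\mathbf 1+x)}{\langle\chi(\mathbf 1+x)\rangle},$$
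where $\chi$ acts on each coordinate. The denominator is $1+O(t_0)$. Hence
$$\langle N(x)\rangle=1,\quad\|N(x)\|_\infty\le C,\quad\|N(x)-\mathbf 1\|\le Ct_0\sqrt n,\quad\|N(x)-N(x')\|\le C\|x-x'\|.\tag{2}$$

For $\omega=(x,y)\in\mathcal D^2$ let
$$T_X(\omega)=\big(XN(y),\,X^TN(x)\big).$$
This map is $C\|X\|$-Lipschitz. If $\|G\|\le3$ and $|t|\le t_0$, it is a contraction and both of its components have norm at most $3.5\,t_0\sqrt n$. It then has a unique fixed point $\omega(t)$, to which the iterates converge geometrically.

To any $\omega\in\mathcal D^2$ we attach
$$a=N(x),\quad b=N(y),\quad r=\mathbf 1+x,\quad c=\mathbf 1+y,\quad\sigma=a^Tr=n(1+O(t_0)).$$
At a fixed point $Ab=r$ and $A^Ta=c$, so that $\sigma=a^TAb=c^Tb$. The Bethe approximation of $\operatorname{per}A$ is
$$Z^{\rm Bethe}=\frac{n!}{\sigma^n}\prod_ir_i\prod_jc_j.$$

We call a row $i$ with $|r_i|<\delta$, or a column $j$ with $|c_j|<\delta$, a *defect*. Without defects, the fixed point equations say that the matrix $(a_iA_{ij}b_j)$ has constant row and column sums. These are the belief propagation equations of the permanent with the reaction term omitted. That term is not needed for our ensemble, and we keep the name Bethe for the simplified formula.

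## III. Main Results

### A. Exactness of the Bethe Approximation

**Theorem 1.** *Let $|\mu|\ge(2^{-1/2}+\epsilon)\mu_n$ and $0<\eta<1$. With probability $1-O\big(1/(\eta\sqrt{\ln n})\big)$,*
$$\Big|\frac{\operatorname{per}A}{Z^{\rm Bethe}}-1\Big|\le\eta.$$

*Remark 2.* Here and in the next theorem, $\mu=\mu(n)$ is an arbitrary deterministic complex number in the stated range. The estimate concerns the permanent itself, including its phase.

### B. An Approximation Scheme

We count arithmetic operations and comparisons of real numbers at unit cost.

**Theorem 3.** *There is a deterministic algorithm, with input $(\mu,W,\eta)$, that runs in time $(n/\eta)^{O(1)}$ and has the following property. Let $|\mu|\ge(2^{-1/2}+\epsilon)\mu_n$. With probability $1-O(1/\sqrt{\ln n})$ over $W$, for every $\eta\in[e^{-n^\delta},1]$ its output $\widehat Z$ satisfies*
$$|\widehat Z-\operatorname{per}(\mu J+W)|\le\eta\,|\operatorname{per}(\mu J+W)|.$$

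### C. The Largest Zeros

**Theorem 4.** *Let $R_n$ be the largest modulus of a zero of $\mu\mapsto\operatorname{per}(\mu J+W)$. Then $R_n/\mu_n\to1$ in probability. Moreover, for fixed $0<\alpha<\alpha'<1$, with probability tending to one at least $n^{1-\alpha'^2}$ zeros, counted with multiplicity, have modulus greater than $\alpha\mu_n$.*

*Remark 5.* At the lower end of the range of Theorem 3 there are at least $n^{1/2-2\epsilon}$ zeros of modulus greater than $|\mu|$. The Taylor series of $\ln\operatorname{per}A$ in $t$ therefore diverges at points where the algorithm succeeds.

## IV. Loop Sum and Polymer Expansion

This section is deterministic. We consider a fixed point at which all $r_i$ and $c_j$ are nonzero.

### A. Loop Representation

Set $B=A-rc^T/\sigma$. The fixed point equations give
$$a^TB=0,\qquad Bb=0.\tag{3}$$
Expand the permanent of $rc^T/\sigma+B$ according to the entries taken from $B$. This gives
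$$\operatorname{per}A=Z^{\rm Bethe}\Lambda,\qquad\Lambda=\sum_{k=0}^n\lambda_kM_k,\qquad\lambda_k=\frac{\sigma^k}{(n)_k},\tag{4}$$
where $M_k$ is the sum over matchings with $k$ edges of $\prod_{(i,j)}B_{ij}/(r_ic_j)$. Since $(n)_k\ge(n/e)^k$, we have $|\lambda_k|\le(2e)^k$.

For power series $F(\xi)$ and $F'(\xi')$, each in $n$ variables, define
$$[F,F']_{B,k}=\frac1{k!}\big(\partial_\xi^TB\,\partial_{\xi'}\big)^kF(\xi)F'(\xi')\Big|_{\xi=\xi'=0}=\sum_g\partial^dF(0)\,\partial^{d'}F'(0)\prod_{i,j}\frac{B_{ij}^{g_{ij}}}{g_{ij}!}.\tag{5}$$
The sum runs over bipartite multigraphs $g=(g_{ij})$ on the rows and columns that have $k$ edges, and $d,d'$ are the two degree sequences of $g$. Clearly
$$M_k=\Big[\prod_i(1+\xi_i/r_i),\ \prod_j(1+\xi'_j/c_j)\Big]_{B,k}.$$

The operator in (5) differentiates in $\xi$ only along the columns of $B$. By (3), these derivatives annihilate $\sum_i\chi(r_i)\xi_i$, which is a multiple of $a^T\xi$. We may thus multiply $F$ by $\exp(-\sum_i\chi(r_i)\xi_i)$ without changing the result, and similarly for $F'$. Therefore
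$$M_k=\Big[\prod_i\varphi_{r_i}(\xi_i),\ \prod_j\varphi_{c_j}(\xi'_j)\Big]_{B,k},\qquad\varphi_r(\xi)=(1+\xi/r)\,e^{-\chi(r)\xi}.\tag{6}$$
Equations (4)–(6) are the loop sum. Since $\varphi_r'(0)=\zeta(r)$, a multigraph contributes only if all its vertices of degree one are defects.

### B. Polymer Expansion

We have $\ln\varphi_r(\xi)=\sum_{d\ge1}\kappa_d(r)\xi^d/d!$, where $\kappa_1(r)=\zeta(r)$ and $\kappa_d(r)=(-1)^{d-1}(d-1)!\,r^{-d}$ for $d\ge2$. We introduce a parameter $w$ that marks vertices of degree different from two:
$$\varphi_{r,w}(\xi)=\exp\Big(\sum_{d\ge1}w^{|d-2|}\kappa_d(r)\frac{\xi^d}{d!}\Big).\tag{7}$$
Replacing $\varphi_r$ by $\varphi_{r,w}$ in (6) defines a polynomial $M_k(w)=\sum_\ell M_{k,\ell}w^\ell$, and $M_k(1)=M_k$.

A *polymer* $\Gamma$ is an isomorphism class of connected multigraphs with row vertices, column vertices, and $e(\Gamma)\ge1$ edges between the two kinds. Its *complexity* is $\ell(\Gamma)=\sum_p|d_p-2|$, where $d_p$ is the degree of the vertex $p$. Its *activity* is
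$$\mathcal K(\Gamma)=\frac1{|\operatorname{Aut}\Gamma|}\sum_\pi\ \prod_{\text{edges }pq}B_{\pi(p)\pi(q)}\prod_{\text{rows }p}\kappa_{d_p}(r_{\pi(p)})\prod_{\text{columns }q}\kappa_{d_q}(c_{\pi(q)}).$$
Here $\pi$ runs over all maps from the vertices to $\{1,\dots,n\}$, injective or not. Automorphisms preserve the two sides and may permute parallel edges.

**Lemma 6.** *As formal power series,*
$$\sum_{k,\ell}M_{k,\ell}z^kw^\ell=\exp\Big(\sum_\Gamma\mathcal K(\Gamma)z^{e(\Gamma)}w^{\ell(\Gamma)}\Big).\tag{8}$$
*For $1\le K,L\le n$, all $M_{k,\ell}$ with $k\le K$ and $\ell\le L$ can be computed from $B,r,c$ in time $n^{O(L)}$.*

*Proof.* Expand the exponentials (7) as sums over collections of vertices, each carrying an index and $d$ half-edges. By (5), the bracket of $\xi_{i_1}\cdots\xi_{i_k}$ and $\xi'_{j_1}\cdots\xi'_{j_k}$ is $\sum_{\tau\in S_k}\prod_sB_{i_sj_{\tau(s)}}$. This is the sum over all ways of joining row half-edges to column half-edges.

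Grouping terms by isomorphism class, the left side of (8) becomes the sum of $\mathcal K(\Gamma)z^{e(\Gamma)}w^{\ell(\Gamma)}$ over all multigraphs without isolated vertices, connected or not. This weight is multiplicative over components, apart from a factor $1/m!$ for each component repeated $m$ times. This proves (8).

A polymer with $\ell(\Gamma)\le L$ is either a cycle, or consists of at most $L$ vertices of degree different from two, joined by at most $3L/2$ paths. When $e(\Gamma)\le K$ there are $n^{O(L)}$ such descriptions. Isomorphisms and automorphisms are found by trying the at most $(3L)!$ permutations of the path ends.

The sum over the interior vertices of a path is an entry of a product of $B$, $B^T$ and diagonal matrices. For a cycle it is a trace. The remaining sum over $\pi$ has at most $n^L$ terms. Finally, one takes the exponential in (8) modulo $z^{K+1}$ and $w^{L+1}$. ∎

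## V. Conditioning on the Fixed Point

### A. Regular Fixed Points

Every fixed point belongs to
$$\mathcal M=\{\omega\in\mathcal D^2:a^Tx=b^Ty\}.$$
We measure the total strength of the defects by
$$S(\omega)=\sum_{i:|r_i|<\delta}|r_i|^{-2}+\sum_{j:|c_j|<\delta}|c_j|^{-2}.$$
We say that $\omega\in\mathcal M$ is *regular* if $\|x\|_\infty,\|y\|_\infty\le3$ and $S(\omega)\le n^{1/2-5\delta}$.

Let $\mathcal E$ be the event that $\|G\|\le3$, that all $|g_i|$ and $|g_j'|$ are at most $\sqrt{2\ln n}$, and that
$$|x_i(t)-tg_i|\le\delta,\qquad|y_j(t)-tg'_j|\le\delta\qquad\text{for all }i,j\text{ and all }|t|\le t_0.\tag{9}$$

**Lemma 7.** *We have $\mathbb P[\mathcal E]=1-O(1/n)$. For each $0<|t|\le t_0$, the probability that $\mathcal E$ holds and $\omega(t)$ is not regular is $O(n^{-4\delta})$.*

The proof is in Appendix A. This is the only place where the constant $2^{-1/2}$ is essential.

### B. The Conditional Law

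For $\omega\in\mathcal M$, the matrices that have $\omega$ as a fixed point form the affine space
$$\mathcal F_\omega=\{X:Xb=x,\ X^Ta=y\}.$$
Define two orthogonal projections and a matrix by
$$U=I-\frac{\bar aa^T}{\|a\|^2},\qquad V=I-\frac{bb^*}{\|b\|^2},\qquad X_0=\frac{xb^*}{\|b\|^2}+\frac{\bar ay^TV}{\|a\|^2}.$$
Then $\mathcal F_\omega=\{X_0+UYV:Y\in\mathbb C^{n\times n}\}$, with $UX_0V=0$ and $\|X_0\|\le Ct_0$.

Fix $0<|t|\le t_0$. Let $\mathbb Q_\omega$ be the probability measure on $\mathcal F_\omega$ with density proportional to $\exp(-n\|X\|_F^2/|t|^2)$. It is the law of $X_0+tU\widetilde GV$, where $\widetilde G$ is a copy of $G$. We write $\|\cdot\|_\omega$ for the norm of $L^2(\mathbb Q_\omega)$.

**Lemma 8.** *For every measurable $H(\omega,X)\ge0$,*
$$\mathbb E\big[H(\omega(t),tG);\ \|G\|\le3,\ \omega(t)\text{ regular}\big]\le C\sup_{\omega\text{ regular}}\|H(\omega,\cdot)\|_\omega.$$

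The proof is in Appendix B.

By (3) we have $B=UBV$. Thus under $\mathbb Q_\omega$
$$B=U\Big(\frac Jn-\frac{rc^T}\sigma\Big)V+tU\widetilde GV=\frac{u_1{u_1'}^T+u_2{u_2'}^T}n+tU\widetilde GV,\tag{10}$$
where
$$u_1=\mathbf 1-\frac{n\bar a}{\|a\|^2},\quad u_1'=\mathbf 1-\frac{n\bar b}{\|b\|^2},\quad u_2=-\frac n\sigma\Big(r-\frac{\sigma\bar a}{\|a\|^2}\Big),\quad u_2'=c-\frac{\sigma\bar b}{\|b\|^2}.$$
For regular $\omega$, (2) shows that each of these four vectors satisfies
$$\|u\|_\infty\le C,\qquad\|u\|\le Ct_0\sqrt n.\tag{11}$$

## VI. Analysis of the Loop Sum

In Subsections A–C we fix a regular $\omega$. For $1\le k\le n$ we set
$$v=\sqrt{k/n},\qquad\varrho=\sqrt{k/(nt_0)}.$$
A *row shift* is a vector $h=z_1u_1+z_2u_2$ with $|z_1|=|z_2|=\varrho$. *Column shifts* are defined in the same way from $u_1',u_2'$. By (11), every shift satisfies
$$\|h\|_\infty\le C\varrho,\qquad\|h\|^2\le Ck.\tag{12}$$

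### A. Counting Loops with Prescribed Degrees

The following lemma reduces a sum over loops to estimates at single vertices.

**Lemma 9.** *Let $F,F'$ be entire functions on $\mathbb C^n$, and let $\xi$ have independent standard complex Gaussian coordinates. Suppose that $\mathbb E|F(h+\sqrt v\,\xi)|^2\le e^{Ck}$ for all row shifts $h$, and that the same holds for $F'$ and all column shifts. Then, with a larger constant,*
$$\big\|[F,F']_{B,k}\big\|_\omega\le(Ct_0)^k.$$

*Proof.* First let $P,P'$ be homogeneous polynomials of degree $m$. In multi-index notation, put
$$\|P\|^2=\mathbb E|P(\xi)|^2=\sum_d\frac{|\partial^dP(0)|^2}{d!}.$$
The monomials $\widetilde G^g$ are orthogonal, and $\mathbb E|\widetilde G^g|^2=g!\,n^{-m}$. Among the $m!$ ways of joining half-edges with degree sequences $d,d'$, exactly $d!\,d'!/g!$ produce the multigraph $g$. Hence
$$\sum_{g\text{ with degrees }d,d'}\frac1{g!}=\frac{m!}{d!\,d'!}.$$
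Inserting this in (5) gives
$$\mathbb E\big|[P,P']_{t\widetilde G,m}\big|^2=m!\,\Big(\frac{|t|^2}n\Big)^m\|P\|^2\|P'\|^2.\tag{13}$$

The matrix $\widetilde G-U\widetilde GV$ is independent of $U\widetilde GV$, and its law is invariant under multiplication by a phase. Thus every holomorphic polynomial $f$ satisfies $f(U\widetilde GV)=\mathbb E[f(\widetilde G)\mid U\widetilde GV]$. By Jensen's inequality, (13) remains an upper bound when $\widetilde G$ is replaced by $U\widetilde GV$.

We now include the rank-two part of (10). For $j\in\mathbb N^2$ and $m=k-|j|\ge0$, let $P_j(\xi)$ be the part of degree $m$ in $\xi$ of the coefficient of $z^j$ in $F(\xi+z_1u_1+z_2u_2)$. Define $P_j'$ from $F'$ in the same way. The multinomial formula applied to (5) gives
$$[F,F']_{B,k}=\sum_{|j|\le k}\frac{j!}{n^{|j|}}\,[P_j,P'_j]_{tU\widetilde GV,\,k-|j|}.\tag{14}$$

Average the hypothesis over the phases of $z_1,z_2$. Orthogonality of monomials yields $\varrho^{2|j|}v^m\|P_j\|^2\le e^{Ck}$, and likewise for $P'_j$. The term $j$ of (14) therefore has norm at most
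$$\Big(\frac kn\Big)^{|j|}\Big(t_0\sqrt{\frac kn}\Big)^me^{Ck}\varrho^{-2|j|}v^{-m}=e^{Ck}t_0^k.$$
There are at most $(k+1)^2$ terms, and the lemma follows. ∎

### B. Contribution of Large Loops

**Lemma 10.** *For all $1\le k\le n$ we have $\|M_k\|_\omega\le(Ct_0)^k$.*

*Proof.* Consider one vertex, with scalar parameters $r$ and $h$, and write $\chi=\chi(r)$. Weighting the law of $\sqrt v\gamma$ by $|e^{-\chi\sqrt v\gamma}|^2$ multiplies its mass by $e^{v|\chi|^2}$ and moves its mean to $-v\bar\chi$. Hence
$$\mathbb E|\varphi_r(h+\sqrt v\gamma)|^2=e^{-2\operatorname{Re}(\chi h)+v|\chi|^2}\Big(\Big|1+\frac{h-v\bar\chi}r\Big|^2+\frac v{|r|^2}\Big).$$
Apply $s\le e^{s-1}$ to the last factor and collect terms. We obtain
$$\ln\mathbb E|\varphi_r(h+\sqrt v\gamma)|^2\le2\operatorname{Re}\big(\zeta(r)h\big)+v|\zeta(r)|^2+\frac{|h-v\bar\chi|^2}{|r|^2}.\tag{15}$$

The first two terms come from dangling edges, and vanish unless the vertex is a defect. By (12), the sum of (15) over the rows that are not defects is at most $C(\|h\|^2+nv^2)\le Ck$.

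Since $v\le\varrho$, the defects contribute at most
$$CS(\omega)(\varrho+\varrho^2)\le C\Big(n^{-5\delta}\sqrt{\frac k{t_0}}+\frac k{t_0\sqrt n}\Big)\le Ck.$$
The columns are treated identically, so Lemma 9 applies to (6). ∎

### C. Contribution of Small Polymers

From now on $K=\lfloor n^\delta\rfloor$. For loops with at most $K$ edges, each unit of complexity costs a power of $n$.

**Lemma 11.** *For $1\le k\le K$ and $\ell\ge0$ we have $\|M_{k,\ell}\|_\omega\le(Ct_0)^kn^{-\delta\ell}$.*

*Proof.* By Cauchy's formula and Minkowski's inequality, it suffices to show $\|M_k(w)\|_\omega\le(Ct_0)^k$ for $|w|=n^\delta$. We may replace $\varphi_{r,w}$ by its Taylor polynomial $f(\xi)=1+\sum_{d=1}^kf_d\xi^d$, since this does not change $M_k(w)$. We check the hypothesis of Lemma 9 for the product of these polynomials.

Consider one vertex, with parameter $r$ and shift $h_i$. Put $Y=h_i+\sqrt v\gamma$ and $s=|h_i|+\sqrt v$. Then $s\le2(k/n)^{1/4}$, and $(\mathbb E|Y|^{2d})^{1/2}\le(s\sqrt d)^d$. Regularity gives $1/|r|\le n^{1/4-5\delta/2}$ at every vertex, so
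$$\theta:=\frac{|w|s\sqrt k}{|r|}\le2n^{-3\delta/4}\le\frac12.$$
Since $\mathbb Ef(Y)=f(h_i)$, we have
$$\mathbb E|f(Y)|^2\le1+2|f(h_i)-1|+\mathbb E|f(Y)-1|^2.\tag{16}$$
We bound the coefficients $f_d$ by comparing (7) with $\exp(\sum_{d\ge1}\xi^d/d)=\sum_{d\ge0}\xi^d$.

*The vertex is not a defect.* Then $f_1=0$, and $|f_d|\le|w|^{d-2}|r|^{-d}$ for $d\ge2$. Hence $|f(h_i)-1|\le C|h_i|^2$, and
$$\big(\mathbb E|f(Y)-1|^2\big)^{1/2}\le\frac{s^2}{|r|^2}\sum_{d\ge2}d\,\theta^{d-2}\le Cs^2.$$
Thus (16) is at most $\exp(C|h_i|^2+Cv^2)$. The product over these vertices is at most $e^{Ck}$.

*The vertex is a defect.* Then $|f_d|\le(|w|/|r|)^d$, and (16) is at most $1+4|w||h_i|/|r|+4\theta^2$. The logarithm of the product over the defects is at most
$$CS(\omega)\Big(|w|\varrho+|w|^2k\sqrt{k/n}\Big)\le Cn^{-3\delta/2}.$$

The hypothesis of Lemma 9 follows. ∎

### D. Proof of Theorems 1 and 3

Define
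$$H=\sum_{k=1}^n4^k|\lambda_kM_k|+\sum_{k=1}^K\sum_{\ell\ge0}n^{\delta\ell/2}|\lambda_kM_{k,\ell}|.$$
Lemmas 10 and 11 give $\|H\|_\omega\le Ct_0$ for every regular $\omega$. By Lemma 8,
$$\mathbb E[H;\ \mathcal E,\ \omega(t)\text{ regular}]\le Ct_0\qquad(0<|t|\le t_0).\tag{17}$$

*Proof of Theorem 1.* We have $|\Lambda-1|\le H$. The claim follows from (4), (17), Lemma 7 and Markov's inequality. ∎

*Proof of Theorem 3.* With probability $1-O(t_0)$, the event $\mathcal E$ holds, $\omega(t)$ is regular, and $H\le1/2$. We work on this event, which does not depend on $\eta$. On it $|\Lambda|\ge1/2$. Put
$$L=\Big\lceil\frac{2\ln(4/\eta)}{\delta\ln n}\Big\rceil,\qquad\Lambda_L=\sum_{k=0}^K\lambda_k\sum_{\ell\le L}M_{k,\ell}.$$
Since $\eta\ge e^{-n^\delta}$, we have $L\le n$ and $4^{-K}\le\eta/4$. Hence
$$|\Lambda-\Lambda_L|\le\big(4^{-K}+n^{-\delta L/2}\big)H\le\frac\eta2|\Lambda|.$$

The algorithm applies $T_X$ to the origin $n$ times. At the resulting point it evaluates $(n\mu)^nZ^{\rm Bethe}\Lambda_L$ by Lemma 6. This takes time $n^{O(L)}=(n/\eta)^{O(1)}$.

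It remains to bound the effect of using an approximate fixed point, whose distance from $\omega(t)$ is at most $2^{-n}$. Regularity gives $|r_i|,|c_j|\ge n^{-1/4}$. Near $\omega(t)$, the quantities $\sigma$, $B_{ij}$, $1/r_i$, $1/c_j$, $\zeta(r_i)$ and $\zeta(c_j)$ are therefore bounded by $n^{O(1)}$ and are $n^{O(1)}$-Lipschitz.

By (5) and (7), $\Lambda_L$ is a polynomial of degree $O(K)$ in these quantities, and its coefficients have total modulus $n^{O(K)}$. Lemma 6 evaluates this polynomial even away from a fixed point, because (8) does not use (3). Thus $\Lambda_L$ changes by at most $n^{O(K)}2^{-n}$, and $Z^{\rm Bethe}$ changes by a factor $1+O(n^{O(1)}2^{-n})$. Both errors are $o(\eta)$. ∎

## VII. Analysis of the Zeros

We now prove Theorem 4. Let $f(t)=(n^n/n!)\operatorname{per}(J/n+tG)$, so that $f(0)=1$. Its zeros correspond to the nonzero roots in $\mu$ through $\mu=1/(t\sqrt n)$.

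### A. The Zero-Free Region

Let $t_1=1/((1+\epsilon)\sqrt{\ln n})$, which is less than $t_0$. Let $\mathcal E'$ be the event that $\mathcal E$ holds and that all $t_1|g_i|$ and $t_1|g'_j|$ are less than $1-2\delta$. By (1) and Lemma 7, $\mathbb P[\mathcal E']=1-O(n^{-\epsilon})$.

On $\mathcal E'$, (9) gives $|r_i|,|c_j|>\delta$ for all $|t|\le t_1$. The fixed point is then regular, and $T_{tG}$ is holomorphic near it. By the implicit function theorem, $\omega(t)$ is holomorphic in $t$. Hence $Z^{\rm Bethe}$ is holomorphic and nonzero on the closed disk $|t|\le t_1$, and $\Lambda$ is holomorphic there.

Cauchy's formula and (17) give
$$\mathbb E\Big[\sup_{|t|\le(1-\epsilon)t_1}|\Lambda(t)-1|;\ \mathcal E'\Big]\le\frac1\epsilon\sup_{|t|=t_1}\mathbb E\big[|\Lambda(t)-1|;\ \mathcal E'\big]\le Ct_0.$$
So with probability $1-O(t_0)$, the function $f$ has no zero in $|t|\le(1-\epsilon)t_1$. Equivalently,
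$$R_n\le\frac{1+\epsilon}{1-\epsilon}\,\mu_n.\tag{18}$$

### B. Existence of Large Zeros

Choose $\beta$ with $\alpha<\beta<\alpha'$. Let $t_2=1/(\alpha\sqrt{\ln n})$ and
$$I=\{i:|g_i|\ge\beta\sqrt{\ln n}\}.$$
The size $m=|I|$ is binomial with mean $n^{1-\beta^2}$, so $m\ge n^{1-\beta^2}/2$ with probability tending to one. By Jensen's formula,
$$\Sigma:=\frac1{2\pi}\int_0^{2\pi}\ln|f(t_2e^{i\phi})|\,d\phi=\sum_{f(\tau)=0,\ |\tau|<t_2}\ln\frac{t_2}{|\tau|}.\tag{19}$$

Write the $i$th row of $G$ as $g_i\mathbf 1^T/n+G_i^\perp$, where $G_i^\perp$ is a centered complex Gaussian vector independent of $g_i$. We condition on all $g_i$ and on the rows outside $I$.

*The mean of $\Sigma$.* The law of $(G_i^\perp)_{i\in I}$ is invariant under a common phase. By subharmonicity, $\mathbb E\ln|f(t)|$ is at least the value of $\ln|f(t)|$ when these vectors are zero. In that case $f(t)=f_0(t)\prod_{i\in I}(1+tg_i)$ for a polynomial $f_0$ with $f_0(0)=1$. Jensen's formula for this product gives
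$$\mathbb E\Sigma\ge m\ln(\beta/\alpha).$$

*The variance of $\Sigma$.* As a function of a single $G_i^\perp$, the variable $f(t)$ has the law of $p+q\gamma$, where $p\neq0$ for all but finitely many $t$. The variance of $\ln|p+q\gamma|$ is bounded by an absolute constant. Indeed, $\ln|z+\gamma|$ and $\ln|1+z\gamma|$ have second moments bounded uniformly in $|z|\le1$. Averaging over the circle preserves this variance bound. The Efron-Stein inequality then gives $\operatorname{Var}\Sigma\le Cm$.

By Chebyshev's inequality, $\Sigma\ge\frac m2\ln(\beta/\alpha)$ with probability tending to one. On the event (18), every term of the sum in (19) is at most $\ln(2/\alpha)$. The number of zeros in $|t|<t_2$ is thus at least a constant times $n^{1-\beta^2}$, which exceeds $n^{1-\alpha'^2}$ for large $n$.

This proves the second statement of Theorem 4. Together with (18) it proves the first, because $\epsilon$ and $1-\alpha$ can be taken arbitrarily small. ∎

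## VIII. Discussion

### A. Smaller Means

For $|\mu|=\alpha\mu_n$ and a small cutoff, one expects about $n^{1-\alpha^2}$ defects. Edges between two defects then contribute about $n^{1-\alpha^2}/\sqrt n$ to the loop sum, and this ceases to be small at $\alpha=2^{-1/2}$. This heuristic explains where our expansion stops. We do not know whether the same constant is a computational threshold. We prove no hardness result, and our theorems leave the conjecture of [3] at $\mu=0$ untouched.

### B. Other Distributions

The results of [5] and [6] extend, in their respective ranges, to non-Gaussian entries. Our proof uses the complex Gaussian law in Lemma 8 and in the orthogonality relation (13). For real entries, double edges have a nonzero mean, so the reaction term of belief propagation would have to be kept. We leave this extension open.

### C. Accuracy and Failure Probability

Theorem 3 covers every inverse polynomial accuracy. The restriction $\eta\ge e^{-n^\delta}$ comes from the condition $k\le K$ in Lemma 11. The failure probability comes from Markov's inequality applied to (17), and we have not tried to optimize it.

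## Appendix A: Proof of Lemma 7

*The event $\mathcal E$.* The conditions on $\|G\|$, $g_i$ and $g'_j$ fail with probability $O(1/n)$. When they hold, $|tg_i|$ and $|tg_j'|$ are at most $2$.

Fix $t$ and $i$. Let $G_i$ be the $i$th row of $G$, and let $G^\circ$ be $G$ with this row set to zero. Then $\|G^\circ\|\le\|G\|$. When $\|G^\circ\|\le3$, let $(x^\circ,y^\circ)$ be the fixed point of $T_{tG^\circ}$. It is a function of the other rows.

At $\omega(t)=(x,y)$, the maps $T_{tG}$ and $T_{tG^\circ}$ differ by $(x_ie_i,\ ta_iG_i^T)$. By contraction, $\|y-y^\circ\|\le2|x_i|+Ct_0$. Now write
$$x_i-tg_i=tG_i\big(N(y^\circ)-\mathbf 1\big)+tG_i\big(N(y)-N(y^\circ)\big).$$
Given $G^\circ$, the first term is a complex Gaussian of variance at most $Ct_0^4$, by (2). It is thus $O(t_0^2\sqrt{\ln n})=O(t_0)$, except with probability $n^{-10}$. The second term is at most $Ct_0(|x_i|+t_0)$. Since $|tg_i|\le2$, it follows that $|x_i-tg_i|\le Ct_0$. The same argument applies to the columns.

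We take a union bound over the rows, the columns, and a $1/n$-net of the disk $|t|\le t_0$ with $O(n^2)$ points. By contraction, $\omega(t)$ is $C\sqrt n$-Lipschitz in $t$, so (9) holds on the whole disk. In particular $\|x\|_\infty,\|y\|_\infty\le3$ on $\mathcal E$.

*The defects.* Fix $t\ne0$ and $i$. Condition on $G-g_ie_i\mathbf 1^T/n$, which is independent of $g_i$. Consider two values of $g_i$ that differ by $\Delta$ and both give $\|G\|\le3$. The corresponding maps differ at $\omega$ by
$$\big(t\Delta\,e_i,\ t\Delta\,a_i\mathbf 1/n\big),$$
and both are $Ct_0$-contractions. Hence the two values of $x_i$ differ by $t\Delta(1+O(t_0))$.

For $0<u\le\delta$, the values of $g_i$ for which $\mathcal E$ holds and $|r_i|\le u$ therefore form a set of diameter at most $4u/|t|$. By (9), this set lies in $|g_i|\ge(1-2\delta)/|t|$. Consequently
$$\mathbb P[\mathcal E,\ |r_i|\le u]\le\frac{16u^2}{|t|^2}\,e^{-(1-2\delta)^2/|t|^2}\le Cu^2n^{-1/2-10\delta}\ln n.$$
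In the last step we used that the middle expression increases with $|t|$ on $(0,t_0]$, and then (1). The same bound holds for $c_j$.

The probability that $\mathcal E$ holds and some $|r_i|$ or $|c_j|$ is below $1/n$ is thus $O(1/n)$. Summing over dyadic values of $u$ between $1/n$ and $\delta$, the other terms of $S(\omega)$ have total expectation at most $Cn^{1/2-10\delta}\ln^2n$ on $\mathcal E$. Markov's inequality completes the proof. ∎

## Appendix B: Proof of Lemma 8

All dimensions, derivatives and determinants in this appendix are real.

*Disintegration.* The derivative of $N(x)^Tx$ in the direction $z\mathbf 1$, for $z\in\mathbb C$, is $nz+O(t_0n|z|)$. This is an invertible function of $z$, so $\mathcal M$ is a $C^1$ manifold of dimension $4n-2$.

Let $\mathcal B=\{X:\|X\|<\sqrt{t_0}\}$. Let $\mathcal U$ be the set of $X\in\mathcal B$ for which $T_X$ has a fixed point in $\mathcal D^2$. It contains $tG$ whenever $\|G\|\le3$. For $X\in\mathcal B$ the map $T_X$ is $\frac12$-Lipschitz, so the fixed point $\Omega(X)$ is unique. By the implicit function theorem, $\mathcal U$ is open and $\Omega:\mathcal U\to\mathcal M$ is $C^1$. Its fibers are $\Omega^{-1}(\omega)=\mathcal F_\omega\cap\mathcal B$, and its derivative is
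$$D\Omega=\big(I-DT_X(\omega)\big)^{-1}L_\omega,\qquad L_\omega(Y)=(Yb,\,Y^Ta).$$

The map $L_\omega$ depends only on $\omega$ and has rank $4n-2$. The singular values of $(I-DT_X(\omega))^{-1}$ lie in $[2/3,2]$. By interlacing, this operator multiplies volume on the range of $L_\omega$ by $e^{-\psi_\omega(X)}$ up to a factor between $1/4$ and $4$, where
$$\psi_\omega(X)=\ln\det\big(I-DT_X(\omega)\big).$$
The coarea formula [19] now gives a measure $\nu$ on $\mathcal M$ such that, for all measurable $H\ge0$,
$$\mathbb E\big[H(\Omega(tG),tG);\ tG\in\mathcal U\big]=\int_{\mathcal M}\mathbb E_{\mathbb Q_\omega}\big[H\,D_\omega\,\mathbf 1_{\mathcal B}\big]\,\nu(d\omega),\tag{20}$$
with $\frac14e^{\psi_\omega}\le D_\omega\le4e^{\psi_\omega}$. All factors that depend only on $\omega$ have been absorbed in $\nu$.

*Concentration of the Jacobian.* Fix $\omega$. The operator $DT_X(\omega)$ is linear in $X$, and $\|DT_X(\omega)\|_F\le C\|X\|_F$ by (2). The derivative of $\psi_\omega$ in the direction $Y$ is
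$$-\operatorname{tr}\big[(I-DT_X(\omega))^{-1}DT_Y(\omega)\big]=O\big(\sqrt n\,\|Y\|_F\big).$$
Thus $\psi_\omega$ is $C\sqrt n$-Lipschitz on the convex set $\mathcal B$. We extend it to all matrices with the same Lipschitz constant.

Under $\mathbb Q_\omega$, the matrix $X$ is a $(t_0/\sqrt n)$-Lipschitz function of standard Gaussians. So $\psi_\omega$ is a $Ct_0$-Lipschitz function of them. Moreover $X\in\mathcal B$ whenever $\|\widetilde G\|\le3$. If $\bar\psi$ denotes the mean of $\psi_\omega$, Gaussian concentration gives
$$\mathbb E_{\mathbb Q_\omega}\big[D_\omega^2\mathbf 1_{\mathcal B}\big]\le Ce^{2\bar\psi},\qquad\mathbb E_{\mathbb Q_\omega}\big[D_\omega\mathbf 1_{\mathcal B}\big]\ge e^{\bar\psi}/C.$$
By the Cauchy-Schwarz inequality,
$$\mathbb E_{\mathbb Q_\omega}\big[HD_\omega\mathbf 1_{\mathcal B}\big]\le C\,\|H(\omega,\cdot)\|_\omega\ \mathbb E_{\mathbb Q_\omega}\big[D_\omega\mathbf 1_{\mathcal B}\big].$$
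We integrate this over the regular $\omega$. By (20) with $H=1$, the $\nu$-integral of the last factor is at most one. This proves the lemma. ∎

## References

[1] N. Macris and M. Vuffray, "The Bethe free energy allows to compute the conditional entropy of graphical code instances. A proof from the polymer expansion," arXiv:1310.1294.

[2] M. Jerrum, A. Sinclair, and E. Vigoda, "A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries," *J. ACM*, vol. 51, 2004.

[3] S. Aaronson and A. Arkhipov, "The computational complexity of linear optics," *Theory of Computing*, vol. 9, 2013.

[4] L. Eldar and S. Mehraban, "Approximating the permanent of a random matrix with vanishing mean," in *Proc. FOCS*, 2018.

[5] Z. Ji, Z. Jin, and P. Lu, "Approximating permanent of random matrices with vanishing mean: made better and simpler," in *Proc. SODA*, 2021.

[6] F. Koehler and P. K. Leung, "Approximating the permanent of a random matrix with polynomially small mean: zeros and universality," arXiv:2604.01367.

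[7] A. Barvinok, *Combinatorics and Complexity of Partition Functions*. Springer, 2016.

[8] M. Chertkov and V. Y. Chernyak, "Loop series for discrete statistical models on graphs," *J. Stat. Mech.*, 2006.

[9] Y. Watanabe and M. Chertkov, "Belief propagation and loop calculus for the permanent of a non-negative matrix," *J. Phys. A*, vol. 43, 2010.

[10] P. O. Vontobel, "The Bethe permanent of a nonnegative matrix," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[11] N. Linial, A. Samorodnitsky, and A. Wigderson, "A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents," *Combinatorica*, vol. 20, 2000.

[12] P. McCullagh, "An asymptotic approximation for the permanent of a doubly stochastic matrix," *J. Stat. Comput. Simul.*, vol. 84, 2014.

[13] E. Bolthausen, "A Morita type proof of the replica-symmetric formula for SK," in *Statistical Mechanics of Classical and Disordered Systems*. Springer, 2019.

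[14] Z. Fan, S. Mei, and A. Montanari, "TAP free energy, spin glasses and variational inference," *Ann. Probab.*, vol. 49, 2021.

[15] F. Bencs, B. Huang, D. Z. Lee, K. Liu, and G. Regts, "On zeros and algorithms for disordered systems: mean-field spin glasses," arXiv:2507.15616.

[16] A. Harbuzova, S. Lepsveridze, M. Majid, and A. Moitra, "Color coding for the Sherrington-Kirkpatrick model," arXiv:2610.10443.

[17] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[18] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. I. North-Holland, 2001.

[19] H. Federer, *Geometric Measure Theory*. Springer, 1969.
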